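# From Cooling Codes to Write-Once Memories: Sum-Capacity with Polylogarithmic Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A write-once memory (WOM) with $n$ binary cells can carry at most $n\log(T+1)$ bits over $T$ writes. Cooling codes, which were introduced to keep the hottest wires of a bus idle, give short and efficient codes near this limit when $T=2$. For $T\ge3$, the known explicit zero-error codes need length exponential in $1/\delta$ to come within $\delta$ of the sum-capacity $\log(T+1)$.

For every $T\ge 2$ we construct zero-error codes that fall short of the limit by only $O(T^2\log^2T\,\log^2n)$ bits. Construction, encoding and decoding are deterministic and take polynomial time. For fixed $T$, length $O(\delta^{-1}\log^2(1/\delta))$ therefore suffices, while every code needs length $\Omega(\delta^{-1}\log(1/\delta))$. Each write stores only the support of a codeword of a nonbinary cooling code. The values of its nonzero symbols are put back into the data that remain to be written.

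## I. Introduction

In optical disks and flash memories, a blank cell is easy to program, while erasing it is impossible or expensive. Rivest and Shamir [18] showed that such a medium can still be written several times. The largest total rate of $T$ writes is $\log(T+1)$ bits per cell [14], [10]. The proofs use random coding, and a central problem since then has been to approach this rate with short codes and efficient algorithms.

In each write, some coordinates are frozen and only the encoder knows which. The *cooling codes* of Chee, Etzion, Kiah and Vardy [4] address the same situation, with the hottest wires of a bus as the frozen coordinates. A binary cooling code is exactly what the last write of a WOM requires. The intermediate writes are harder, because they must also leave enough blank cells for later. We show that they can be obtained, almost without loss, from cooling codes over larger alphabets.

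### A. Related Work

Coding for frozen coordinates goes back to Kuznetsov and Tsybakov [16], and coset coding was applied to WOM in [7]. Two-write codes approaching capacity appear in [23], [20]. Chee, Kiah, Vardy and Yaakobi [5] used the spreads behind the cooling codes of [4] to obtain efficient two-write codes of much smaller length. They emphasized the *convergence rate*, which is the length needed to come within $\delta$ of capacity.

For three writes, the sum-capacity is $2$. The algebraic constructions in [20], [5] approach sum-rate $1.809$, and those in [24] approach $1.885$.

The closest earlier result is due to Shpilka [21]. His deterministic polynomial-time codes approach capacity for every $T$ at length $(T/\delta)^{O(T/\delta)}$. For fixed $T$, this guarantees a loss of $O(n\log\log n/\log n)$ bits. The polar WOM codes of Burshtein and Strugatski [3] also approach capacity. They use shared randomness and a write may fail. The known finite-length analyses of polar codes give lengths $\delta^{-\mu}$ with $\mu>2$.

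### B. Our Contributions

Suppose that write $i$ stores one of $M_i$ messages. We call $n\log(T+1)-\sum_i\log M_i$ the *redundancy* of the code.

**Theorem 1.** *For all $n,T\ge2$ there is a zero-error $T$-write WOM code of length $n$ with redundancy*
$$O(T^2\log^2T\,\log^2n).$$
*The implied constant is absolute. The code is constructed, encoded and decoded deterministically in time polynomial in $n+T$.*

For fixed $T$, every code has redundancy $\Omega(\log n)$ (Proposition 3). Thus Theorem 1 is optimal up to one logarithmic factor. To our knowledge, it gives the first explicit zero-error codes with polynomial convergence to the sum-capacity for any $T\ge3$. The gap in sum-rate tends to zero even for $T=n^{1/2-\epsilon}$, with $\epsilon>0$ fixed.

### C. The Method

At sum-capacity, the successive writes program the fractions $\frac1{T+1},\frac1T,\dots,\frac12$ of the cells that are still blank. Our starting point is that *each of these fractions is the reciprocal of an integer*.

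Consider a write with fraction $1/q$, and a block containing $k$ blank cells. A $q$-ary cooling code turns $k\log q$ bits into a word that vanishes on the programmed cells. We program every cell on which the word is zero, so that the memory displays its support. The decoder still lacks the values of about $(1-1/q)k$ nonzero symbols. We return these values to the data and write them in later blocks. The net gain per blank cell is
$$\log q-\Big(1-\frac1q\Big)\log(q-1)=H(1/q),\tag{1}$$
where $H$ is the binary entropy function. This is the optimal rate. The blocks shrink geometrically, so the data left at the end fit in a short header.

Several ingredients are borrowed. Obtaining biased bits from a larger uniform alphabet is due to Gallager [12]. Returning auxiliary symbols to the data is akin to bits-back coding [15] and to chaining for asymmetric channels [17]. We keep the data in a single integer, as in [9], [22]. Linear extractors with short side information were used for frozen cells in [20], [11]; see also [8].

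### D. Organization

Section II gives the definitions and the two algorithmic results that we quote. Section III bounds the size of WOM codes. Section IV constructs linear cooling codes for any number of hot wires, and Section V controls the weight of their codewords. Section VI builds a single write from them. Section VII proves Theorem 1 and treats the rest of the capacity region. Section VIII lists what remains open.

## II. Problem Formulation and Preliminaries

Logarithms are binary, and $[n]=\{1,\dots,n\}$. We describe a state of the memory by its set $F\subseteq[n]$ of blank cells. The initial state is $[n]$.

**Definition 1.** An $[n,T;M_1,\dots,M_T]$ *WOM code* consists of maps $\mathcal E_i,\mathcal D_i$ for $1\le i\le T$ with the following property. For every state $F$ reachable after $i-1$ writes and every $m\in\{0,\dots,M_i-1\}$, the new state $F'=\mathcal E_i(m,F)$ satisfies $F'\subseteq F$ and $\mathcal D_i(F')=m$.

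The *sum-rate* is $\frac1n\sum_i\log M_i$. By [14], [10], the capacity region for the rates $R_i=\frac1n\log M_i$ is the union, over $\pi_1,\dots,\pi_T\in[0,\frac12]$, of the sets defined by
$$R_i\le H(\pi_i)\prod_{j<i}(1-\pi_j),\qquad 1\le i\le T.\tag{2}$$

We treat a single write as follows.

**Definition 2.** An $(n,K,w)$-*cooling scheme* with $M$ messages has an encoder that receives a message and any set $F\subseteq[n]$ with $|F|\ge K$. It returns a set $F'$ and a binary string of fixed length, called the *header*, such that:

- **Property A:** $F'\subseteq F$.
- **Property W($w$):** $|F\setminus F'|\le w$.

The decoder recovers the message from $F'$ and the header, without knowing $F$.

Regard $[n]\setminus F$ as the hot wires. Property A says that the indicator vector of $F'$ vanishes on them. With $w=n$ and an empty header, this is an $(n,n-K)$-cooling code in the sense of [4].

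We use the following theorem of Guruswami, Umans and Vadhan.

**Theorem 2** ([13, Theorem 3.3])**.** *Let $E$ be an irreducible polynomial of degree $n$ over $\mathbb F_Q$, and let $h,\ell$ be positive integers. For a polynomial $f$ over $\mathbb F_Q$ of degree less than $n$, put $f_i=f^{h^i}\bmod E$. If $W$ is a set of at most $h^\ell$ such polynomials, then*
$$\big|\{(\gamma,f_0(\gamma),\dots,f_{\ell-1}(\gamma)):f\in W,\ \gamma\in\mathbb F_Q\}\big|\ \ge\ \big(Q-(n-1)(h-1)\ell\big)|W|.$$

We also use Shoup's result [19] that an irreducible polynomial of degree $n$ over $\mathbb F_Q$ can be found deterministically in time polynomial in $n$, $\log Q$ and the characteristic. All algorithms below are deterministic.

## III. Bounds on the Size of WOM Codes

Let $W_T(n)$ be the largest possible value of $M_1\cdots M_T$.

**Proposition 3.** *For $T\ge2$ and $n\ge1$ we have $W_T(n)<(T+1)^n$. Moreover, for each $T\ge1$ there is a constant $C_T$ such that*
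$$W_T(n)\le C_T\,(T+1)^n(n+1)^{-(T-1)/2}.$$

*Proof.* Clearly $W_1(n)=2^n$ and $W_T(0)=1$. Let $T\ge2$, and let $r$ be the largest number of cells programmed by a first message. Then $M_1\le\sum_{j\le r}\binom nj$. After that message, the remaining writes form a code of length $n-r$.

Let $b_j=\binom njT^{n-j}/(T+1)^n$. These are binomial probabilities with mean $n/(T+1)\le n/3$. We obtain
$$\frac{M_1\cdots M_T}{(T+1)^n}\le\frac{W_{T-1}(n-r)}{T^{n-r}}\cdot S,\qquad\text{where }S=\sum_{j\le r}b_jT^{j-r}.$$
Since $S<1$, the first claim follows by induction.

We prove the second claim by induction as well. If $r\le n/2$, use $S\le2\max_jb_j=O_T(n^{-1/2})$. If $r>n/2$, then $S$ is exponentially small in $n$. Indeed, $T^{j-r}\le2^{-n/10}$ for $j\le0.4n$, and $\sum_{j>0.4n}b_j$ is exponentially small. ∎

## IV. Linear Cooling Codes for Any Number of Hot Wires

The spread construction of [4] requires that at most about half of the wires be hot, and its decoder is nonlinear. We need arbitrary hot sets, and we need linearity in order to control weights. A short header provides both.

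Fix $n\ge3$ and a prime $p\le n$. Let $a$ be the least integer with $p^a\ge2n^4$, and put $Q=p^{3a}$. Then $8n^{12}\le Q\le8n^{15}$. In particular, $O(a)$ symbols of $\mathbb F_p$ can be written with $O(\log n)$ bits.

### A. Compressing a Subspace

It was observed by Cheraghchi [6] that the map in Theorem 2 is linear when $h$ is a power of the characteristic.

**Lemma 4.** *For $1\le d\le n$ there are matrices $B_{d,\gamma}\in\mathbb F_p^{r\times n}$, indexed by $\gamma\in\mathbb F_Q$ and computable in polynomial time, with $r\le\frac32d+3a$ and the following property. If $W\le\mathbb F_p^n$ has dimension at most $d$, then $B_{d,\gamma}$ is injective on $W$ for all but at most a fraction $n^{-2}$ of the values $\gamma$.*

*Proof.* Take $h=p^{2a}$ and $\ell=\lceil d/(2a)\rceil\le n$. Identify a vector of $\mathbb F_p^n$ with a polynomial $f$ of degree less than $n$. Define
$$B_{d,\gamma}f=(f_0(\gamma),\dots,f_{\ell-1}(\gamma)),$$
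with each entry expanded over $\mathbb F_p$. This map is $\mathbb F_p$-linear and has $3a\ell\le\frac32d+3a$ output coordinates.

Since $|W|\le h^\ell$, Theorem 2 gives $\sum_\gamma|B_{d,\gamma}W|\ge(Q-n^2h)|W|$. If $B_{d,\gamma}$ is not injective on $W$, then $|B_{d,\gamma}W|\le|W|/2$. Hence this happens for at most $2n^2h\le Q/n^2$ values of $\gamma$. ∎

### B. Repairing the Rank

The *defect* of a square matrix is the dimension of its kernel.

**Lemma 5.** *Let $G$ be a $k\times k$ matrix of defect $c$. Let $A$ be $k\times r$ and let $B$ be $r\times k$. If $B$ is injective on $\ker G$ and $A^{\mathsf T}$ is injective on $\ker G^{\mathsf T}$, then $G+AB$ has defect at most $r-c$.*

*Proof.* The matrix
$$Z=\begin{pmatrix}G&A\\B&-I_r\end{pmatrix}$$
has rank $r+\operatorname{rank}(G+AB)$. Project its column space onto the first $k$ coordinates. By the hypothesis on $A$, the image has dimension $k$. The kernel of the projection contains the vectors $(0,Bv)$ with $v\in\ker G$, and these form a space of dimension $c$. Thus $\operatorname{rank}Z\ge k+c$, and so $\operatorname{rank}(G+AB)\ge k-(r-c)$. ∎

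**Lemma 6.** *Let $F_1,\dots,F_J$ be disjoint nonempty subsets of $[n]$, with $|F_j|=k_j$. In polynomial time one can find a string of $O((J+\log n)\log n)$ bits with the following property. From this string and $n,p,k_1,\dots,k_J$, one can compute in polynomial time matrices $G_j\in\mathbb F_p^{k_j\times n}$ and $A_j\in\mathbb F_p^{k_j\times b}$, with $b\le18a$, such that every $u\in\mathbb F_p^{k_j}$ can be written as*
$$u=G_j\lambda+A_jy,\qquad\operatorname{supp}(\lambda)\subseteq F_j,\quad y\in\mathbb F_p^b.\tag{3}$$

*Proof.* Let $G_j'$ be the square submatrix of $G_j$ formed by the columns in $F_j$. View $\ker G_j'$ and $\ker(G_j')^{\mathsf T}$ as subspaces of $\mathbb F_p^n$, supported on $F_j$ and on $[k_j]$ respectively.

Start with all $G_j=0$ and with $d=n$. We maintain the invariant that every $G_j'$ has defect at most $d$. Since $2J/n^2<1$, Lemma 4 gives a value $\gamma$ for which $B=B_{d,\gamma}$ is injective on all $2J$ kernels. We find one by trying every $\gamma$.

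Suppose that $d\ge10a$. For each $j$ whose defect exceeds $0.9d$, add the first $k_j$ rows of $B^{\mathsf T}B$ to $G_j$. By Lemma 5, the new defect is at most
$$1.5d+3a-0.9d\le0.9d.$$
Record $\gamma$, and record one bit for each $j$ to say whether $G_j$ was changed. Replace $d$ by $\lfloor0.9d\rfloor$ and repeat with a new $\gamma$.

After $O(\log n)$ rounds we have $1\le d<10a$. Choose and record one more $\gamma$ in the same way, and let $A_j$ consist of the first $k_j$ rows of $B^{\mathsf T}$. It has at most $18a$ columns. Since $A_j^{\mathsf T}$ is injective on $\ker(G_j')^{\mathsf T}$, the matrix $(G_j'\ A_j)$ has rank $k_j$. This gives (3).

Each round records $O(\log n)+J$ bits. The record suffices to rebuild all the matrices without knowing the sets $F_j$. ∎

## V. Cooling Codes with Controlled Weight

Let $2\le q\le n$, and write $q=p_1\cdots p_s$ as a product of primes, not necessarily distinct. Our alphabet is
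$$R=\mathbb F_{p_1}\times\dots\times\mathbb F_{p_s}.$$
A word over $R$ consists of $s$ component words. Its weight is the number of positions where its symbol is not the zero of $R$. We apply Lemma 6 once for each component.

A random word on $k$ positions has weight about $(1-1/q)k$, with fluctuations of order $\sqrt k$. Left uncorrected, these fluctuations would cost about $\sqrt n$ bits. The next lemma lets the encoder choose the sign of the deviation, so that each block can offset the preceding ones. It combines the generator of [1] with a fourth-moment argument in the spirit of [2].

**Lemma 7.** *Let $F_j$ be one of the sets in Lemma 6. Put $k=k_j$ and $\sigma^2=k(q-1)/q^2$, and assume that $\sigma\ge3$. Given $u\in R^k$ and $\varepsilon\in\{1,-1\}$, one can find in polynomial time a word $\lambda\in R^n$ supported on $F_j$, and a tag of $O(\log q\log n)$ bits, such that*
$$\tfrac12\sigma<\varepsilon\Big(\operatorname{wt}(\lambda)-\big(1-\tfrac1q\big)k\Big)<3\sigma.\tag{4}$$
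*Moreover, $u$ can be computed in polynomial time from $\lambda$, the tag, and the matrices of Lemma 6.*

*Proof.* We first describe the choices available in one component, with prime $p$. For now, $u$ and $\lambda$ denote words in this component. Write $G=G_j'$ and $A=A_j$.

By (3), there are linear maps $\Phi$ and $\Psi$ with $G\Phi+A\Psi=I_k$. We choose them so that $\Psi$ vanishes on the image of $G$. Then $G\Phi$ is the identity on that image, and therefore
$$\operatorname{im}\Phi+\ker G=\mathbb F_p^{F_j}.\tag{5}$$
Let $\Theta$ be a linear map from $\mathbb F_p^k$ onto $\ker G$.

For $\alpha,\beta\in\mathbb F_Q$, let $z=(\operatorname{Tr}(\beta\alpha^i))_{0\le i<2k}$, where $\operatorname{Tr}$ is the trace to $\mathbb F_p$. Split $z$ into halves $z'$ and $z''$, and put
$$\lambda=\Phi(u+z')+\Theta z'',\qquad y=\Psi(u+z').$$
Extend $\lambda$ by zeros outside $F_j$. The tag of this component is $(\alpha,\beta,y)$, which has $O(\log n)$ bits. For every choice of $\alpha$ and $\beta$, the decoder obtains
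$$u=G_j\lambda+A_jy-z'.$$

We claim that for some $\alpha$, a uniformly random $\beta$ makes any four coordinates of $\lambda$ in $F_j$ independent and uniform. By (5), the affine map $z\mapsto\lambda$ is onto $\mathbb F_p^{F_j}$. So for each nonzero $c\in\mathbb F_p^{F_j}$,
$$c\cdot\lambda=\text{constant}+\operatorname{Tr}\big(\beta f_c(\alpha)\big),$$
where $f_c$ is a nonzero polynomial of degree less than $2k$. At most $(kp)^4\le n^8$ vectors $c$ have weight between $1$ and $4$. Their polynomials have fewer than $2n^9<Q$ roots in total. If $\alpha$ is not one of these roots, then every such $c\cdot\lambda$ is uniform. This proves the claim.

We now choose the components, and from here on $\lambda$ denotes the whole word over $R$. Let
$$\xi=\frac{\varepsilon}{\sigma}\Big(\operatorname{wt}(\lambda)-\big(1-\tfrac1q\big)k\Big)$$
and
$$P(x)=\big(x-\tfrac12\big)(3-x)\big(x+\tfrac32\big)^2=-x^4+\tfrac12x^3+\tfrac{27}4x^2+\tfrac{27}8x-\tfrac{27}8.$$
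Condition (4) is equivalent to $P(\xi)>0$.

If $\lambda$ is uniform on $R^{F_j}$, then its weight is binomial. Hence
$$\mathbb E\xi=0,\qquad\mathbb E\xi^2=1,\qquad|\mathbb E\xi^3|\le\sigma^{-1},\qquad\mathbb E\xi^4\le3+\sigma^{-2}.$$
Since $\sigma\ge3$, it follows that
$$\mathbb EP(\xi)\ge\frac38-\frac1{2\sigma}-\frac1{\sigma^2}>0.$$

Fix the components one at a time. Let $V_i$ be the expectation of $P(\xi)$ when the first $i$ components have been fixed and the others are independent and uniform. Then $V_0>0$.

The quantity $P(\xi)$ is a sum of terms that each depend on at most four positions. By the claim, for a suitable $\alpha$ in component $i+1$, the average of $V_{i+1}$ over $\beta$ equals $V_i$. Trying all pairs $(\alpha,\beta)$ therefore finds one with $V_{i+1}\ge V_i$.

Each $V_i$ can be computed exactly in $\mathbb Q(\sigma)$ in polynomial time, because the conditional weight is a constant plus a binomial variable. When all components are fixed, $P(\xi)=V_s>0$. The complete tag consists of $s\le\log q$ component tags. ∎

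## VI. From Nonbinary Codewords to a Binary Write

**Theorem 8.** *For all integers $n,q\ge2$ and $0\le K\le n$, there is an $(n,K,K/q)$-cooling scheme with $\lceil2^{KH(1/q)}\rceil$ messages and a header of $O(q\log q\,\log^2n)$ bits. Encoding and decoding take time polynomial in $n+q$.*

The rest of this section proves the theorem. Put $\eta=H(1/q)$, and note that
$$\frac{\log q}q\le\eta\le\frac{\log(eq)}q.\tag{6}$$
If $K<60q^2$, the message has $O(q\log q)$ bits. We place it in the header and take $F'=F$. Assume from now on that $K\ge60q^2$. In particular, $q\le n$.

### A. The Blocks

Let $K_0=K$. As long as $K_{j-1}\ge60q^2$, define
$$k_j=\Big\lfloor\frac{K_{j-1}}{3q}\Big\rfloor,\qquad K_j=K_{j-1}-k_j,\qquad\sigma_j^2=\frac{k_j(q-1)}{q^2}.$$
Since $k_j\ge K_{j-1}/(4q)$, the process stops after $J=O(q\log n)$ steps, with $K_J<60q^2$. These numbers depend only on $K$ and $q$.

We have $k_j\ge20q\ge40$ and $K_j\ge\frac56K_{j-1}$. For $j\ge2$, this gives $k_j\ge\frac56k_{j-1}-1\ge\frac45k_{j-1}$. Consequently,
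$$\sigma_j\ge3\quad(j\ge1),\qquad3\sigma_{j-1}\le\tfrac72\sigma_j\quad(j\ge2).\tag{7}$$
We will also use
$$3\sigma_j\le\sigma_j^2\le\frac{k_j}4\le\frac{K_j}{10q}.\tag{8}$$

Given $F$, the encoder chooses consecutive intervals $I_1,\dots,I_J$ of $[n]$ such that $F_j=F\cap I_j$ has exactly $k_j$ elements. It applies Lemma 6 to these sets, for each component of $R$. Cells outside the intervals are left unchanged.

### B. Encoding and Decoding

Fix a numbering of the $q$ elements of $R$, and another numbering of its $q-1$ nonzero elements. The encoder maintains an integer $x_j$, which holds the unwritten data, and an accumulated deviation $D_j$. Initially $x_0$ is the message and $D_0=0$.

For $j=1,\dots,J$, the encoder does the following.

1. Write $x_{j-1}=v_jq^{k_j}+u_j$ with $0\le u_j<q^{k_j}$, and regard $u_j$ as a word in $R^{k_j}$.
2. Apply Lemma 7 to $u_j$, with $\varepsilon=-1$ if $D_{j-1}\ge0$ and $\varepsilon=1$ otherwise. Let $\lambda_j$ be the resulting word and let $w_j$ be its weight.
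3. Program the cells of $F_j$ on which $\lambda_j$ is zero.
4. Read the nonzero symbols of $\lambda_j$, in order, as an integer $e_j$ with $0\le e_j<(q-1)^{w_j}$. Put
$$x_j=v_j(q-1)^{w_j}+e_j,\qquad D_j=D_{j-1}+w_j-\Big(1-\frac1q\Big)k_j.$$

The set $F'$ consists of the cells that are still blank. The header contains the endpoints of the intervals, the strings of Lemma 6, the $J$ tags, and the final integer $x_J$.

The decoder treats the blocks in the order $J,J-1,\dots,1$. Suppose that it knows $x_j$. The word $\lambda_j$ vanishes on all previously programmed cells, so Step 3 ensures that
$$\operatorname{supp}(\lambda_j)=F'\cap I_j.$$
The decoder therefore knows $w_j$. Dividing $x_j$ by $(q-1)^{w_j}$ gives $v_j$ and $e_j$. The support and $e_j$ together determine $\lambda_j$, and Lemma 7 then gives $u_j$. Finally, $x_{j-1}=v_jq^{k_j}+u_j$. After the last step the decoder holds the message $x_0$.

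### C. Analysis

Property A is immediate. To verify Property W, we first show that
$$|D_j|\le3\sigma_j\le\frac{K_j}{10q}\qquad(1\le j\le J).\tag{9}$$
The second inequality is (8). For $j=1$, the first follows from (4). For $j\ge2$, the increment $D_j-D_{j-1}$ is directed against $D_{j-1}$, and its size lies between $\sigma_j/2$ and $3\sigma_j$. By induction and (7),
$$|D_j|\le\max\big\{3\sigma_{j-1}-\tfrac12\sigma_j,\ 3\sigma_j\big\}=3\sigma_j.$$

The number of cells programmed is therefore
$$\sum_{j=1}^J(k_j-w_j)=\frac{K-K_J}q-D_J\le\frac Kq.$$
This is Property W($K/q$).

It remains to bound $x_J$. Put $Y_j=2^{\eta K_j}(q-1)^{D_j}$. By (1),
$$Y_j=Y_{j-1}\,q^{-k_j}(q-1)^{w_j}.\tag{10}$$
By (6), (9) and $D_0=0$,
$$Y_{j-1}\ge q^{K_{j-1}/q-|D_{j-1}|}\ge q^{k_j}.\tag{11}$$

We claim that $x_j+1\le2^{j+1}Y_j$. For $j=0$, this holds because $x_0+1\le\lceil Y_0\rceil\le2Y_0$. If it holds for $j-1$, then (11) gives
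$$v_j+1\le2^jY_{j-1}q^{-k_j}+1\le2^{j+1}Y_{j-1}q^{-k_j}.$$
Since $x_j+1\le(v_j+1)(q-1)^{w_j}$, the claim for $j$ follows from (10).

In particular, all integers in the algorithm have polynomially many bits. Using (6), (9) and $K_J<60q^2$, we get
$$\log(x_J+1)\le J+1+\eta K_J+|D_J|\log q=O(J+q\log q).$$
The endpoints take $O(J\log n)$ bits. The strings of Lemma 6 take $O((J+\log n)\log q\log n)$ bits, and the tags take $O(J\log q\log n)$ bits. As $J=O(q\log n)$, the header can be padded to a fixed length of $O(q\log q\log^2n)$ bits. This completes the proof of Theorem 8. ∎

## VII. Multiple Writes and Asymptotic Behavior

### A. Reaching the Sum-Capacity

**Theorem 9.** *Let $n,q_1,\dots,q_T\ge2$ be integers. There is an integer $L=O\big(\log^2n\sum_iq_i\log q_i\big)$ and a $T$-write WOM code of length $n$ with*
$$\log M_i\ge(n-L)\,H(1/q_i)\prod_{j<i}\Big(1-\frac1{q_j}\Big),\qquad1\le i\le T.$$
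*Encoding and decoding take polynomial time, and the decoder need not be told the number of the write.*

*Proof.* Give each write a private area that holds one flag cell and its header from Theorem 8. Let $L$ be the total size of these areas. If $n\le L$, take every $M_i=1$. Otherwise, call the remaining $n-L$ cells the main area, and put
$$K^{(i)}=\Big\lceil(n-L)\prod_{j<i}\Big(1-\frac1{q_j}\Big)\Big\rceil.$$

Suppose that the main area has at least $K^{(i)}$ blank cells before write $i$. This is true for $i=1$. Apply Theorem 8 to its blank cells, with $q=q_i$ and $K=K^{(i)}$. Store the header in the private area of write $i$, and program its flag.

At least $(1-1/q_i)K^{(i)}$ cells of the main area stay blank. Their number is an integer, so it is at least $K^{(i+1)}$. The last programmed flag tells the decoder which header to use. ∎

*Proof of Theorem 1.* Take $q_i=T+2-i$. Then $\prod_{j<i}(1-1/q_j)=q_i/(T+1)$. By (1),
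$$\sum_{i=1}^T\log M_i\ge\frac{n-L}{T+1}\sum_{q=2}^{T+1}\big(q\log q-(q-1)\log(q-1)\big)=(n-L)\log(T+1).$$
Here $L=O(T^2\log T\log^2n)$, and the redundancy is at most $L\log(T+1)$. ∎

**Example.** For three writes, the alphabets have sizes $4$, $3$ and $2$. The rates on the main area are
$$H(\tfrac14)\approx0.811,\qquad\tfrac34H(\tfrac13)\approx0.689,\qquad\tfrac12.$$
The code stores $2n-O(\log^2n)$ bits in total.

**Corollary 10.** *Fix $T\ge2$. As $\delta\to0$, the codes of Theorem 1 attain sum-rate $\log(T+1)-\delta$ at length $O(\delta^{-1}\log^2(1/\delta))$. Every code with this sum-rate has length $\Omega(\delta^{-1}\log(1/\delta))$.*

*Proof.* This sum-rate is attained exactly when the redundancy is at most $\delta n$. The upper bound now follows from Theorem 1. By the first part of Proposition 3, the length must tend to infinity as $\delta\to0$. The second part then gives $\delta n\ge\frac{T-1}2\log n-O_T(1)$, which implies the lower bound. ∎

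### B. The Rest of the Capacity Region

Theorem 9 attains the rates in (2) whenever every $\pi_i$ is the reciprocal of an integer. For other values, mixing two alphabets loses only a small constant factor.

**Corollary 11.** *Fix $\pi_1,\dots,\pi_T\in(0,\frac12]$. There are $T$-write WOM codes, with polynomial-time encoding and decoding, for which*
$$\log M_i\ge0.975\,n\,H(\pi_i)\prod_{j<i}(1-\pi_j)-O(\log^2n),\qquad1\le i\le T.$$

*Proof.* Consider a write with fraction $\pi$ and at least $K$ blank cells. Put $q=\lfloor1/\pi\rfloor$, and write $\pi=\theta/q+(1-\theta)/(q+1)$ with $0\le\theta\le1$.

Cut the main area after its first $\lfloor\theta K\rfloor$ blank cells, and record the cut in the header. Apply Theorem 8 with parameters $q$ and $\lfloor\theta K\rfloor$ before the cut, and with $q+1$ and $K-\lfloor\theta K\rfloor$ after it. This programs at most $\pi K$ cells and stores at least
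$$K\Big(\theta H\big(\tfrac1q\big)+(1-\theta)H\big(\tfrac1{q+1}\big)\Big)-1$$
bits.

On $[\frac1{q+1},\frac1q]$ we have $|H''|\le(q+1)^2/(q\ln2)$. So the linear interpolation above is at least $H(\pi)-1/(8q^3\ln2)$. The subtracted term is less than $0.025\,H(\frac1{q+1})\le0.025\,H(\pi)$. This is a direct calculation for $q=2$, and it follows from $H(\frac1{q+1})\ge\frac2{q+1}$ for $q\ge3$. Now combine the writes as in Theorem 9. ∎

## VIII. Conclusion and Future Research

Cooling codes over alphabets of sizes $2,3,\dots,T+1$ yield binary $T$-write codes that reach the sum-capacity with polylogarithmic redundancy. We leave four questions open.

1. For fixed $T\ge3$, can efficient codes have redundancy $O(\log n)$, matching Proposition 3?
2. Can the factor $0.975$ in Corollary 11 be replaced by $1$? This would also cover codes with equal rates in all writes.
3. Is there a similar construction for the low-power cooling codes of [4]? Our supports occupy a fraction $1-1/q\ge\frac12$ of the available positions. Low-power codes need a fraction below $\frac12$, so the present method does not give them.
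4. The searches in Lemmas 6 and 7 make the running time a polynomial of high degree. Can it be made nearly linear?
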